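\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Xm}{X^{\mathrm{min}}}
\newcommand{\wt}{[\omega^{\underline{t}}]}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}

\title{A Short Proof of the Ampleness Criterion\\ for $U(2)$ Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract} Tian and Xiao conjectured, and Yang proved, that the ample automorphic line bundles on the special fiber of a $U(2)$ Shimura variety or a Hilbert modular variety are cut out by explicit linear inequalities. We give a short proof of both directions which needs no description of the Goren--Oort strata, no auxiliary Shimura variety and no induction. Sufficiency follows by bounding, from above and from below, the Euler characteristic of the cokernel of an iterated Frobenius over a curve. Necessity follows from one intersection number.

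\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation}: In characteristic $p$, an automorphic line bundle on a Hilbert modular variety can have all its weights positive and still fail to be ample. The exact criterion, a theorem of Yang \cite{Yang}, takes one line to state. Its proof identifies Goren--Oort strata with $(\mathbb{P}^1)^r$-bundles over other Shimura varieties, and then runs an induction through these varieties, with separate arguments according to the stratum containing a test curve. The purpose of this paper is to show that the stratum is irrelevant: the required inequality holds for every abelian scheme with endomorphisms over a complete curve, and it has a direct proof.

\medskip
\noindent\textbf{Setting}: Let $E/F$ be a CM extension of a totally real field, and let $p$ be a prime, unramified in $F$, all of whose divisors in $F$ split in $E$. We consider the special fiber $X$, at hyperspecial level, of the Shimura variety of a Hermitian plane over $E$ of arbitrary signature, and its minimal compactification $\Xm$. The Frobenius $\sigma$ permutes the set $\Sigma_\infty$ of embeddings of $F$. Each $\tau$ in the subset $\Sigma_{\infty,1}$ of places of signature $(1,1)$ contributes a line bundle $\omega_\tau$ to the Hodge bundle. Let $n_\tau\ge1$ be minimal with $\sigma^{-n_\tau}\tau\in\Sigma_{\infty,1}$, and put
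\[
\tau'=\sigma^{-n_\tau}\tau,\qquad \wt=\sum_{\tau\in\Sigma_{\infty,1}}t_\tau[\omega_\tau]\in\Pic(\Xm)_\Q\quad\text{for }\underline{t}\in\Q^{\Sigma_{\infty,1}}.
\]

\begin{theorem}[Tian--Xiao, Yang]\label{intro}
The class $\wt$ is ample if and only if $p^{n_\tau}t_\tau>t_{\tau'}$ for every $\tau\in\Sigma_{\infty,1}$.
\end{theorem}

\noindent\textbf{Remark} (\emph{about the history})
\begin{enumerate}
\item The case of Hilbert modular surfaces is due to Andreatta and Goren \cite[\S8]{AG}. Tian and Xiao \cite[\S6]{TX} formulated the general criterion. They deduced its necessity from their description of the Goren--Oort strata, which extends work of Helm.
\item Sufficiency is the main result of \cite{Yang}. The sequel \cite{Yang2} treats flag spaces over unitary Shimura varieties of higher rank, again by an induction based on correspondences between different signatures. We know of no other proof of sufficiency for general $F$.
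\item From \cite{TX,Yang} we keep the elementary relations of Lemma \ref{relations}, the use of partial Hasse invariants to extend $[\omega_\tau]$ over the cusps, and the passage from nef to ample by means of the Hodge bundle. All three are proved below.
\item The relation $[\omega_\tau]^2=0$ of Section \ref{necessity} is familiar from tautological rings, as is the use of cycle classes to show that a stratum is nonempty; see \cite{vdG,WZ,Cooper}. The idea of attaching a determinant to a $p$-power torsion quotient of a lattice, computable from different filtrations, is found in the work of Bhatt and Scholze \cite{BS} on the Witt vector affine Grassmannian. The Euler characteristic in Section \ref{sufficiency} is an elementary substitute for the degree of that determinant. Iterating Frobenius to absorb an error term is a standard device. We use no result of these four papers.
\end{enumerate}

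\noindent\textbf{Remark} (\emph{on the result})
\begin{enumerate}
\item The proof covers every signature, every splitting type of $p$ in $F$, the prime $2$, and noncompact $X$. It also gives the nef cone (Theorem \ref{main}) and the Hilbert modular case (Theorem \ref{Hilbert}).
\item From the theory of Shimura varieties we quote only the existence of the smooth moduli space and of its minimal compactification, with its ample Hodge bundle. The other inputs are the Dieudonn\'e crystal of an abelian scheme, Riemann--Roch on a curve, basic intersection theory and, at the cusps, semistable reduction.
\end{enumerate}

\noindent\textbf{Strategy of the proof}: The two directions are independent.
\begin{enumerate}
\item (\emph{Necessity}) The classes $[\omega_\tau]$ have square zero numerically. So the top self-intersection of $\wt$ on the divisor of a partial Hasse invariant is an explicit binomial in $\underline t$. The positivity of these binomials gives the inequalities.
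\item (\emph{Sufficiency}) The closed cone defined by the inequalities is spanned by classes of the form $\sum_jp^j[\omega_{\sigma^{-j}\tau}]$. They are nef by the following statement, in which $k=\overline{\mathbb{F}}_p$.
\begin{proposition}\label{key}
Let $L$ be a number field unramified at $p$, and let $A$ be an abelian scheme with an $\cO_L$-action over a smooth connected projective curve $C/k$. Let $\theta:\cO_L\to W(k)$ be an embedding and $f\ge1$ an integer with $\sigma^f\theta=\theta$. Then
\[
\sum_{j=0}^{f-1}p^j\deg\omega_{A^\vee/C,\sigma^{-j}\theta}\ge0.
\]
\end{proposition}
To prove it, we evaluate the Dieudonn\'e crystal on a lift of $C$ and take the cokernel $Q_n$ of the $n$-th iterate of Frobenius. If the sum were negative, $\chi(Q_n)$ would tend to $-\infty$ exponentially fast. But $Q_n$ is a quotient of a fixed vector bundle modulo $p^n$, so $h^1(Q_n)$ grows at most linearly.
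\end{enumerate}

\noindent\textbf{Generalizations}: Proposition \ref{key} puts no condition on ranks. Section \ref{sufficiency} therefore applies unchanged to the classes $\sum t_\tau[\det\omega_\tau]$ on the compact unitary Shimura varieties of \cite{Yang2}, with $\Sigma_{\infty,1}$ replaced by the set of places of indefinite signature. We make no claim about the finer results of that paper on flag spaces.

\medskip
\noindent\textbf{Outline}: Section \ref{unitary} fixes the notation, deals with the cusps and states the main theorem in full. Section \ref{necessity} proves necessity, and Section \ref{sufficiency} proves Proposition \ref{key} and sufficiency. Section \ref{HMV} treats Hilbert modular varieties.

\section{Unitary Shimura Varieties}\label{unitary}

\subsection{Notations}

\begin{itemize}
\item We work over $k=\overline{\mathbb{F}}_p$, since ampleness and nefness are insensitive to extension of the base field. Put $W=W(k)$, with Frobenius $\sigma$. A superscript $(p^j)$ denotes pullback by the $j$-th power of the absolute Frobenius.
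\item Let $E/F$ and $p$ be as in the introduction, and $d=[F:\Q]$. An isomorphism $\mathbb{C}\simeq\overline{\Q}_p$ identifies $\Sigma_\infty$ with the set of embeddings $\cO_F\to W$. Choosing a prime of $E$ over each $p$-adic prime of $F$, we label the two extensions of $\tau$ to $\cO_E$ as $\tilde\tau$ and $\tilde\tau^c$, in such a way that $\widetilde{\sigma\tau}=\sigma\tilde\tau$.
\item We fix an integer $f\ge1$ such that $\sigma^f$ acts trivially on $\Sigma_\infty$.
\end{itemize}

\subsection{Moduli interpretation}\label{moduli}

Let $G$ be the unitary similitude group of a Hermitian plane over $E$, of signature $(r_\tau,2-r_\tau)$ at $\tau$. Put $\Sigma_{\infty,1}=\{\tau:r_\tau=1\}$ and $N=\#\Sigma_{\infty,1}$. Note that $\tau\mapsto\tau'$ is a permutation of $\Sigma_{\infty,1}$.

Let $K=K^pK_p$ with $K_p$ hyperspecial and $K^p$ sufficiently small. The scheme $Sh_K(G)$ over $W$ classifies abelian schemes $A$ of dimension $2d$ with an $\cO_E$-action, a compatible prime-to-$p$ quasi-polarization and a $K^p$-level structure, such that the $\tilde\tau$- and $\tilde\tau^c$-parts of $\Lie A$ have ranks $r_\tau$ and $2-r_\tau$. Its special fiber $X$ is smooth and quasi-projective of pure dimension $N$ \cite[\S5]{Kottwitz}. Let $\mathcal{A}/X$ be the universal abelian scheme and $\omega=\omega_{\mathcal{A}^\vee/X}$.

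By \cite[Theorem 7.2.4.1]{Lan}, $Sh_K(G)$ is open and dense in its minimal compactification, a flat projective $W$-scheme to which a positive power of the Hodge line bundle extends as an ample line bundle. For a Hermitian space of dimension two the boundary is finite over $W$. We take $\Xm$ to be the normalization of the special fiber; normalizing does not change $X$, and affects neither ampleness nor nefness. Thus $\Xm$ is normal and projective of pure dimension $N$, and $\Xm\setminus X$ is a finite, possibly empty, set of \emph{cusps}.

If $N=0$ there is nothing to prove. If $N=1$, then $[\omega_\tau]=\frac12[\det\omega]$ by Lemma \ref{relations} below, and this defines $[\omega_\tau]$ as an ample class on $\Xm$. The criteria for ampleness and nefness then read $t_\tau>0$ and $t_\tau\ge0$, and both are clear. \emph{From now on we assume $N\ge2$.} The cusps then have codimension at least two, so that $\Pic(\Xm)_\Q\to\Pic(X)_\Q$ is injective.

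\subsection{Additional structures on $X$}\label{structures}

The first two items are standard; see \cite[\S\S2.5, 4.3]{BBM} and \cite{Oda}. They apply to any abelian scheme $A$ over a smooth $k$-scheme $S$, with an action of $\cO_L$ for a number field $L$ unramified at $p$. A subscript $\theta$ denotes the direct summand on which $\cO_L$ acts through $\theta:\cO_L\to W$. Frobenius pullback shifts this index: $(\mathcal{E}^{(p)})_\theta=(\mathcal{E}_{\sigma^{-1}\theta})^{(p)}$.

\begin{itemize}
\item (Dieudonn\'e crystal) The de Rham homology $\cH(A)=H^1_{\mathrm{dR}}(A^\vee/S)$ contains $\omega_{A^\vee/S}$ as a subbundle. It is the value on $S$ of a crystal $\mathbb{D}(A)$ of finite locally free modules, which is an additive covariant functor of $A$. Let $\mathfrak{S}$ be a smooth formal lift of $S$ over $W$. Evaluating on the divided power thickenings $S\subset\mathfrak{S}\otimes W/p^n$ and passing to the limit gives a vector bundle $\mathbb{D}(A)_{\mathfrak{S}}$ on $\mathfrak{S}$, whose reduction modulo $p$ is $\cH(A)$. This holds for every $p$, and requires no lift of $A$ or of the Frobenius of $S$.

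\item (Frobenius and Verschiebung) The Verschiebung $A^{(p)}\to A$ and the relative Frobenius $A\to A^{(p)}$ induce, respectively, maps $\sF:\mathbb{D}(A^{(p)})\to\mathbb{D}(A)$ and $\sV:\mathbb{D}(A)\to\mathbb{D}(A^{(p)})$, with $\sF\sV=p$ and $\sV\sF=p$. On de Rham homology they give exact sequences
\begin{equation}\label{conj}
0\longrightarrow\big(\cH(A)/\omega_{A^\vee/S}\big)_{\sigma^{-1}\theta}^{(p)}\xrightarrow{\ \sF\ }\cH(A)_\theta\xrightarrow{\ \sV\ }\big(\omega_{A^\vee/S,\sigma^{-1}\theta}\big)^{(p)}\longrightarrow0 .
\end{equation}

\item (Partial Hasse invariants) On $X$ we abbreviate $\cH_\tau=\cH(\mathcal{A})_{\tilde\tau}$ and $\omega_\tau=\omega_{\tilde\tau}$. These bundles have ranks $2$ and $2-r_\tau$. If $\sigma^{-1}\tau\notin\Sigma_{\infty,1}$, one of the outer terms of \eqref{conj} vanishes for $\theta=\tilde\tau$, and so $\cH_\tau\simeq\cH_{\sigma^{-1}\tau}^{(p)}$. For $\tau\in\Sigma_{\infty,1}$, we compose $n_\tau-1$ such isomorphisms and then apply $\sV$. This gives a surjection
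\begin{equation}\label{ess}
\cH_\tau\simeq\cH_{\sigma\tau'}^{(p^{n_\tau-1})}\twoheadrightarrow\omega_{\tau'}^{\otimes p^{n_\tau}}.
\end{equation}
Its restriction to $\omega_\tau$ is the partial Hasse invariant $h_\tau$. It is a section of a line bundle of class $[h_\tau]=p^{n_\tau}[\omega_{\tau'}]-[\omega_\tau]$, and we write $X_\tau\subseteq X$ for its zero scheme.
\end{itemize}

\subsection{Zero loci of partial Hasse invariants}

\begin{notation}
For every $\tau\in\Sigma_\infty$, let $[\omega_\tau]\in\Pic(X)_\Q$ be the class of $\det\omega_\tau$.
\end{notation}

\begin{lemma}\label{relations}
\textnormal{(1)} We have $[\det\cH_\tau]=0$ for all $\tau$. In particular $[\omega_\tau]=0$ for $\tau\notin\Sigma_{\infty,1}$.

\textnormal{(2)} We have $[\det\omega]=2\sum_{\tau\in\Sigma_{\infty,1}}[\omega_\tau]$.

\textnormal{(3)} For $\tau\in\Sigma_{\infty,1}$, the class $p^{n_\tau}[\omega_{\tau'}]+[\omega_\tau]$ restricts to zero in $\Pic(X_\tau)_\Q$.
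\end{lemma}

\begin{proof}
(1) By \eqref{conj}, $[\det\cH_\tau]=p[\det\cH_{\sigma^{-1}\tau}]$. Iterating gives $[\det\cH_\tau]=p^f[\det\cH_\tau]$.

(2) The polarization identifies $\omega_{\tilde\tau^c}$ with the dual of $\cH_\tau/\omega_\tau$. Hence $[\det\omega_{\tilde\tau^c}]=[\omega_\tau]$ by (1).

(3) Over $X_\tau$ the surjection \eqref{ess} induces an isomorphism $\cH_\tau/\omega_\tau\simeq\omega_{\tau'}^{\otimes p^{n_\tau}}$. The left side has class $-[\omega_\tau]$ by (1).
\end{proof}

The next lemma is needed only when $X$ is not proper.

\begin{lemma}\label{cusps}
Each $X_\tau$ is closed in $\Xm$, and $h_\tau$ extends to a section of a line bundle on $\Xm$ with zero scheme $X_\tau$. Each $[\omega_\tau]$ extends to $\Xm$, and has nonnegative degree on every irreducible curve through a cusp.
\end{lemma}

\begin{proof}
We may assume that there is a cusp. Take any irreducible curve $C\subseteq\Xm$ through a cusp. A branch of $C$ at that cusp gives a point of $X$ over $k((u))$, with abelian variety $A$. After a finite extension, $A$ has a semi-abelian model $\mathcal{G}$ over $k[[u]]$, on which $\cO_E$ acts \cite[\S7.4]{BLR}. If $\mathcal{G}$ were abelian, the polarization and the level structure would extend to it, and the branch would be centered in $X$. So the toric part of $\mathcal{G}_k$ is nonzero. Its character group is a torsion-free $\cO_E$-module, and therefore has $\mathbb{Z}$-rank at least $[E:\Q]=\dim A$. Thus $\mathcal{G}_k$ is a torus, whose character group is an invertible $\cO_E$-module.

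It follows that $\Lie\mathcal{G}_k$ is free of rank one over $\cO_E\otimes k$, so all $r_\tau$ and $n_\tau$ equal $1$. It also follows that $A$ is ordinary, because the Verschiebung of a torus is an isomorphism. Hence $\sV:\omega\to\omega^{(p)}$ is invertible at the generic point of $C$, and no $h_\tau$ vanishes there. Since $C$ was arbitrary, the closure of $X_\tau$ contains no cusp.

We can now glue the line bundle of $h_\tau$ on $X$ to the trivial bundle on $\Xm\setminus X_\tau$, by identifying $h_\tau$ with $1$. This extends $h_\tau$ as required. The telescoping identity
\[
(p^f-1)[\omega_\tau]=\sum_{j=0}^{f-1}p^j[h_{\sigma^{-j}\tau}]
\]
then extends $[\omega_\tau]$. Each term on the right has nonnegative degree on $C$, as the corresponding section is not identically zero on $C$.
\end{proof}

Extensions of classes to $\Xm$ are unique, so we keep the same notation for them, and linear relations between them remain valid. By Lemma \ref{relations}(2), the class $[\omega^{\underline1}]=\sum_{\tau\in\Sigma_{\infty,1}}[\omega_\tau]$ is ample on $\Xm$.

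\subsection{Statement of the Main Theorem}

With the case $N\le1$ settled in \S\ref{moduli}, the following statement contains Theorem \ref{intro}.

\begin{theorem}\label{main}
Let $N\ge2$ and $\underline t\in\Q^{\Sigma_{\infty,1}}$. The following are equivalent:

\textnormal{(a)} $\wt$ is ample on $\Xm$;

\textnormal{(b)} $\wt$ is ample on $X$;

\textnormal{(c)} $p^{n_\tau}t_\tau>t_{\tau'}$ for all $\tau\in\Sigma_{\infty,1}$.

\noindent They imply that every $t_\tau$ is positive. Moreover, $\wt$ is nef on $\Xm$ if and only if $p^{n_\tau}t_\tau\ge t_{\tau'}$ for all $\tau\in\Sigma_{\infty,1}$.
\end{theorem}

Clearly (a) implies (b). We prove (b)$\Rightarrow$(c) in Section \ref{necessity}, and the rest in Section \ref{sufficiency}.

\section{The Goren--Oort Divisors}\label{necessity}

\subsection{Positivity of line bundles}

We use three facts about rational classes on projective $k$-schemes \cite{Kleiman}. An intersection product, one of whose factors is an effective Cartier divisor, is computed by restricting the other factors to that divisor. An ample class on a nonempty scheme has positive top self-intersection. The sum of an ample class and a nef class is ample.

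\subsection{Necessity of the ampleness criterion}

In this subsection all indices lie in $\Sigma_{\infty,1}$. Fix an irreducible component $Z$ of $\Xm$, and put $x_\tau=[\omega_\tau]|_Z$ and $Z_\tau=Z\cap X_\tau$. By Lemma \ref{cusps}, $Z_\tau$ is the zero scheme of $h_\tau$ on $Z$. It is projective and contained in $X$.

\begin{lemma}\label{volume}
Each $Z_\tau$ is a nonempty effective Cartier divisor on $Z$. There is a constant $c>0$ such that for all $\tau$ and $\underline t$,
\begin{equation}\label{binomial}
\big(\wt^{N-1}\cdot Z_\tau\big)=c\,(p^{n_\tau}e_{\tau'}-e_\tau),\qquad\text{where }e_\tau=\prod_{\rho\ne\tau}t_\rho .
\end{equation}
\end{lemma}

\begin{proof}
The class $y_\tau=p^{n_\tau}x_{\tau'}+x_\tau$ is trivial on $Z_\tau$ by Lemma \ref{relations}(3), and $Z_\tau$ is either all of $Z$ or a Cartier divisor of class $[h_\tau]$. In both cases, for any product $\alpha$ of $N-2$ divisor classes,
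\[
0=([h_\tau]\cdot y_\tau\cdot\alpha)=p^{2n_\tau}(x_{\tau'}^2\cdot\alpha)-(x_\tau^2\cdot\alpha).
\]
Following the permutation $\tau\mapsto\tau'$ around a cycle, we obtain $(x_\tau^2\cdot\alpha)=0$. So the only monomial of degree $N$ in the $x_\tau$ that can be nonzero is $v=(\prod_\tau x_\tau)$. As $\sum_\tau x_\tau$ is ample, $N!\,v=(\sum_\tau x_\tau)^N>0$.

The product of $y_\tau$ with $\prod_{\rho\ne\tau}x_\rho$ equals $v$ if $\tau'\ne\tau$, and $(p^{n_\tau}+1)v$ if $\tau'=\tau$. Hence $y_\tau$ is not trivial on $Z$, and $Z_\tau$ is a divisor, of class $p^{n_\tau}x_{\tau'}-x_\tau$. Expanding gives $(\wt^{N-1}\cdot x_\tau)=(N-1)!\,v\,e_\tau$, which proves \eqref{binomial} with $c=(N-1)!\,v$. For $\underline t=\underline1$ the right side of \eqref{binomial} is nonzero, so $Z_\tau$ is nonempty.
\end{proof}

\begin{proof}[Proof of \textnormal{(b)}$\Rightarrow$\textnormal{(c)}]
If $\wt$ is ample on $X$, it is ample on each $Z_\tau$, so $p^{n_\tau}e_{\tau'}>e_\tau$ for all $\tau$. Going around a cycle gives $p^me_\tau>e_\tau$ for some $m\ge1$, that is, $e_\tau>0$. Since $N\ge2$, this shows that no coordinate of an ample tuple is zero. No coordinate is negative either: if $t_\rho<0$, then $\underline t+|t_\rho|\underline1$ would be an ample tuple with a zero coordinate. Thus all $t_\rho$ are positive. Dividing $p^{n_\tau}e_{\tau'}>e_\tau$ by $\prod_\rho t_\rho$ gives $p^{n_\tau}/t_{\tau'}>1/t_\tau$, which is (c).
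\end{proof}

\section{Sufficiency of the ampleness criterion}\label{sufficiency}

We first prove the inequality on curves. It uses only the first two items of \S\ref{structures}.

\begin{proof}[Proof of Proposition \ref{key}]
Let $\delta$ be the sum in the statement, and let $a$ be the relative dimension of $A$.

\medskip
\noindent\textbf{Step 1} (A chain of lattices) Since $H^2(C,T_C)=0$, the curve $C$ has a smooth formal lift $\mathfrak{C}$ over $W$. For $j\ge0$ consider the vector bundle
\[
M_j=\big(\mathbb{D}(A^{(p^j)})_{\mathfrak{C}}\big)_{\sigma\theta}
\]
on $\mathfrak{C}$. Both composites of $\sF:M_{j+1}\to M_j$ and $\sV:M_j\to M_{j+1}$ equal $p$, and these sheaves have no $p$-torsion. So the maps $\sF$ are injective, and we regard them as inclusions
\[
M_0\supseteq M_1\supseteq M_2\supseteq\cdots,\qquad pM_j\subseteq M_{j+1}.
\]
The quotient $M_j/M_{j+1}$ is killed by $p$, so it is the cokernel of $\sF$ on de Rham homology. By \eqref{conj}, applied to $A^{(p^j)}$ and the embedding $\sigma\theta$,
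\begin{equation}\label{graded}
M_j/M_{j+1}\simeq\big(\omega_{A^\vee/C,\sigma^{-j}\theta}\big)^{(p^{j+1})}.
\end{equation}
This is a vector bundle on $C$ of rank at most $a$ and of degree $p^{j+1}\deg\omega_{A^\vee/C,\sigma^{-j}\theta}$.

\medskip
\noindent\textbf{Step 2} (Two bounds on an Euler characteristic) Let $n=mf$ with $m\ge1$, and put $Q_n=M_0/M_n$. Both $Q_n$ and $M_0/p^nM_0$ are sheaves of $W$-modules on the topological space of $C$, and are successive extensions of vector bundles on $C$. So their cohomology groups have finite length over $W$. We write $h^i$ for these lengths and $\chi=h^0-h^1$. As $H^2$ vanishes on a noetherian space of dimension one, $\chi$ is additive and $H^1$ is right exact.

By Riemann--Roch, $\chi(\mathcal{E})\le\deg\mathcal{E}+\operatorname{rank}\mathcal{E}$ for every vector bundle $\mathcal{E}$ on $C$. Summing over the bundles \eqref{graded} with $0\le j<n$, and using $\sigma^f\theta=\theta$, we get
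\[
\chi(Q_n)\le p\,(1+p^f+\cdots+p^{(m-1)f})\,\delta+na .
\]
On the other hand $p^nM_0\subseteq M_n$. So $Q_n$ is a quotient of $M_0/p^nM_0$, which is a successive extension of $n$ copies of $M_0/pM_0$. Therefore
\[
\chi(Q_n)\ge-h^1(Q_n)\ge-h^1(M_0/p^nM_0)\ge-n\,h^1(M_0/pM_0).
\]
Together the two bounds give
\[
\delta\ge-\frac{mf\,\big(a+h^1(M_0/pM_0)\big)}{p\,(1+p^f+\cdots+p^{(m-1)f})},
\]
and the right side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $\tau\in\Sigma_\infty$ put
\[
b_\tau=\sum_{j=0}^{f-1}p^j[\omega_{\sigma^{-j}\tau}]\in\Pic(\Xm)_\Q .
\]
This class is nef. Indeed, an irreducible complete curve in $\Xm$ either passes through a cusp, and then Lemma \ref{cusps} applies, or lies in $X$, and then Proposition \ref{key} applies to its normalization, with $L=E$ and $\theta=\tilde\tau$.

By definition $pb_{\sigma^{-1}\tau}-b_\tau=(p^f-1)[\omega_\tau]$, and this is zero when $\tau\notin\Sigma_{\infty,1}$. Hence $p^{n_\tau}b_{\tau'}-b_\tau=(p^f-1)[\omega_\tau]$ for $\tau\in\Sigma_{\infty,1}$. Multiplying by $t_\tau$ and summing, we find
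\begin{equation}\label{cone}
(p^f-1)\wt=\sum_{\tau\in\Sigma_{\infty,1}}\big(p^{n_\tau}t_\tau-t_{\tau'}\big)\,b_{\tau'} .
\end{equation}
So $\wt$ is nef whenever the weak inequalities $p^{n_\tau}t_\tau\ge t_{\tau'}$ hold.

If (c) holds, then $\underline t-\varepsilon\underline1$ satisfies the weak inequalities for a small rational $\varepsilon>0$. Thus $\wt$ is the sum of a nef class and the ample class $\varepsilon[\omega^{\underline1}]$, which proves (a).

Finally, if $\wt$ is nef, then $\underline t+\varepsilon\underline1$ satisfies (a), and hence (c), for every rational $\varepsilon>0$. Letting $\varepsilon\to0$ gives the weak inequalities.
\end{proof}

\section{Hilbert modular varieties}\label{HMV}

Let $F$ be totally real of degree $d$ and unramified at $p$. Let $Y/k$ be the moduli space of $d$-dimensional abelian schemes with an $\cO_F$-action, an $\cO_F$-linear prime-to-$p$ quasi-polarization and a sufficiently small level structure away from $p$. It is smooth of pure dimension $d$. For each $\tau\in\Sigma_\infty$, the $\tau$-parts $\cH_\tau$ and $\omega_\tau$ of the de Rham and Hodge bundles have ranks $2$ and $1$. The minimal compactification $Y^{\mathrm{min}}$ adds finitely many cusps, and a positive power of $\det\omega$ extends to an ample line bundle on it (\cite{Chai}, \cite[Theorem 7.2.4.1]{Lan}).

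\begin{theorem}\label{Hilbert}
For $\underline t\in\Q^{\Sigma_\infty}$, the class $\sum_\tau t_\tau[\omega_\tau]$ is ample on $Y^{\mathrm{min}}$ if and only if $pt_\tau>t_{\sigma^{-1}\tau}$ for all $\tau$. It is nef if and only if $pt_\tau\ge t_{\sigma^{-1}\tau}$ for all $\tau$. If $d\ge2$, its ampleness on $Y$ is equivalent to its ampleness on $Y^{\mathrm{min}}$.
\end{theorem}

\begin{proof}
The arguments above apply directly to $Y$, with $E$ replaced by $F$, with $\tilde\tau=\tau$ and with $\Sigma_{\infty,1}=\Sigma_\infty$. Only two points depend on the unitary moduli problem. Lemma \ref{relations}(2) is replaced by $[\det\omega]=\sum_\tau[\omega_\tau]$, which holds because $\omega=\bigoplus_\tau\omega_\tau$, and which settles the case $d=1$. The equality $[E:\Q]=\dim A$ in the proof of Lemma \ref{cusps} is replaced by $[F:\Q]=\dim A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} F. Andreatta and E. Z. Goren. Hilbert modular varieties of low dimension. In \emph{Geometric Aspects of Dwork Theory}, de Gruyter, 2004, 113--175.

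\bibitem{BBM} P. Berthelot, L. Breen and W. Messing. \emph{Th\'eorie de Dieudonn\'e cristalline II}. Lecture Notes in Math. 930, Springer, 1982.

\bibitem{BS} B. Bhatt and P. Scholze. Projectivity of the Witt vector affine Grassmannian. \emph{Invent. Math.} 209 (2017), 329--423.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud. \emph{N\'eron Models}. Springer, 1990.

\bibitem{Chai} C.-L. Chai. Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces. \emph{Ann. of Math.} 131 (1990), 541--554.

\bibitem{Cooper} S. Cooper. Tautological rings of Hilbert modular varieties. arXiv:2105.12642, 2021.

\bibitem{vdG} G. van der Geer. Cycles on the moduli space of abelian varieties. In \emph{Moduli of Curves and Abelian Varieties}, Vieweg, 1999, 65--89.

\bibitem{Kleiman} S. L. Kleiman. Toward a numerical theory of ampleness. \emph{Ann. of Math.} 84 (1966), 293--344.

\bibitem{Kottwitz} R. E. Kottwitz. Points on some Shimura varieties over finite fields. \emph{J. Amer. Math. Soc.} 5 (1992), 373--444.

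\bibitem{Lan} K.-W. Lan. \emph{Arithmetic Compactifications of PEL-Type Shimura Varieties}. London Math. Soc. Monographs 36, Princeton University Press, 2013.

\bibitem{Oda} T. Oda. The first de Rham cohomology group and Dieudonn\'e modules. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 2 (1969), 63--135.

\bibitem{TX} Y. Tian and L. Xiao. On Goren--Oort stratification for quaternionic Shimura varieties. \emph{Compos. Math.} 152 (2016), 2134--2220.

\bibitem{WZ} T. Wedhorn and P. Ziegler. Tautological rings of Shimura varieties and cycle classes of Ekedahl--Oort strata. \emph{Algebra Number Theory} 17 (2023), 923--980.

\bibitem{Yang} D. Yang. Ampleness of automorphic line bundles on $U(2)$ Shimura varieties. arXiv:2309.00286, 2023.

\bibitem{Yang2} D. Yang. Positivity of automorphic vector bundles on unitary Shimura varieties. arXiv:2503.08119, 2025.

\end{thebibliography}

\end{document}
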